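\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{The Dimension of Heavy Sets for Ergodic Toral Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\epsilon}
\newcommand{\A}{\alpha}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lowerdim}{\underline{\dim}_M}
\newcommand{\upperdim}{\overline{\dim}_M}

\begin{document}

\begin{abstract}
Let $H(A,\A)$ be the set of points of the $d$-torus whose orbit under rotation by $\A$ has, at every time, made more than its share of visits to a closed set $A$. Peres and Ralston bounded the lower Minkowski dimension of this set, for almost every $\A$, by $\upperdim(\partial A)$ plus a term depending on the Diophantine properties of the measure of $A$. We show that for every ergodic rotation the packing dimension satisfies
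\[\dim_P(H(A,\A))\leq \upperdim(\partial A),\]
with no Diophantine term, and that this is best possible. We also extend the Peres--Ralston bound to every ergodic rotation, bound the upper Minkowski dimension, and show that for $d\geq3$ their Diophantine term is exactly right for the lower Minkowski dimension. On the circle it is not right for typical rotations: for a finite union of intervals of irrational measure, their generic bound $1/2$ can be replaced by $0$.
\end{abstract}

\maketitle

\section{Introduction and Results}

A point is \emph{heavy} for a target if its orbit never falls behind the expected number of visits to that target. Let $\mu$ be Lebesgue measure on $\T^d=\R^d/\Z^d$, let $Tx=x+\A$, and let $A\subset\T^d$ be closed, of measure $\beta\in(0,1)$. Put
\[S_n(x)=\sum_{j=0}^{n-1}\left(\chi_A(T^jx)-\beta\right),\qquad S_{-n}(x)=-S_n(T^{-n}x)\qquad(n\geq0),\]
so that $S_{m+n}(x)=S_m(x)+S_n(T^mx)$ for all integers $m,n$. The \emph{strictly heavy set} is
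\[H=H(A,\A)=\left\{x\in\T^d: S_n(x)>0\ \text{ for all } n\geq1\right\}.\]
We call $\A$ \emph{ergodic} if $T$ is, that is, if $1,\A_1,\dots,\A_d$ are rationally independent.

Points with $S_n(x)\geq 0$ for all $n\geq1$ always exist \cite{peres,ralston-lemma}, and for irrational $\beta$ they are strictly heavy. For $A=[0,1/2]\subset\T$, Ralston \cite{ralston-half} proved that $H$ is a single point for every irrational $\A$, whereas the set defined by the weak inequalities has positive Hausdorff dimension for almost every $\A$. The only dimension bound for general targets that we know of is that of Peres and Ralston \cite{PR}, stated below.

We use the sup-metric on $\T^d$ and write $\|x\|$ for the distance from $x$ to $0$. If $E_\E$ denotes the open $\E$-neighborhood of $E$, the Minkowski dimensions of $E$ are
\[\upperdim(E)=d-\liminf_{\E\to0}\frac{\log\mu(E_\E)}{\log\E},\qquad \lowerdim(E)=d-\limsup_{\E\to0}\frac{\log\mu(E_\E)}{\log\E}.\]
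The Hausdorff and packing dimensions are countably stable and satisfy $\dim_H\leq\lowerdim$ and $\dim_P\leq\upperdim$; see \cite{falconer}. Throughout,
\[\psi=\upperdim(\partial A)\in[d-1,d].\]

For irrational $\beta$, let $k_-$ be the supremum of those $\kappa$ for which $0<\beta-p/q<q^{-\kappa}$ has infinitely many solutions, and define $k_+$ likewise with $p/q-\beta$. Both lie in $[2,\infty]$, and both equal $2$ for almost every $\beta$. The theorem of Peres and Ralston says that for each $A$ and \emph{almost every} $\A$,
\begin{equation}\label{PRbound}
\lowerdim(H)\leq\psi+\frac{d-\psi}{k_-},
\end{equation}
the last term being absent if $\beta$ is rational. For a ball of typical radius this gives $\dim_H(H)\leq d-1/2$.

Our main result removes the Diophantine term and the exceptional ergodic rotations, and is optimal. For any ball it gives $\dim_P(H)\leq d-1$.

\begin{theorem}\label{main}
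For every closed $A$ and every ergodic $\A$,
\[\dim_P(H)\leq\upperdim(\partial A)\qquad\text{and}\qquad\dim_H(H)\leq\lowerdim(\partial A).\]
If $d=1$ and $A$ is a finite union of intervals, then $H$ is countable.

Conversely, for every ergodic $\A$ and every $\psi\in[d-1,d)$ there is a closed set $A$ for which these four dimensions all equal $\psi$.
\end{theorem}

Minkowski dimension is not countably stable, so it needs separate treatment. The next theorem extends \eqref{PRbound} to all ergodic rotations. It also bounds the upper Minkowski dimension, which turns out to be governed by approximation from the other side.

\begin{theorem}\label{minkowski}
For every closed $A$, every ergodic $\A$, every $\E>0$ and every fraction $p/q\leq\beta$,
\begin{equation}\label{finite}
\mu(H_\E)\leq q\left(\mu(A_\E)-\frac pq\right).
\end{equation}
If $\beta$ is rational, then $\upperdim(H)\leq\psi$ and $\lowerdim(H)\leq\lowerdim(\partial A)$. If $\beta$ is irrational, then
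\[\lowerdim(H)\leq\psi+\frac{d-\psi}{k_-}\qquad\text{and}\qquad\upperdim(H)\leq d-\frac{d-\psi}{k_+}.\]
\end{theorem}

Here the Diophantine terms cannot be dropped.

\begin{theorem}\label{sharp}
Suppose $\max\{d-1,(d+1)/2\}\leq\psi<d$. Let $\beta\in(0,1)$ be irrational and $k=\max\{k_-,k_+\}$. For almost every $\A'\in\T^{d-1}$ the rotation $\A=(-\beta,\A')$ is ergodic, and there is a closed set $A$ with $\mu(A)=\beta$, $\upperdim(\partial A)=\dim_H(H)=\psi$, and
\[\lowerdim(H)\geq\psi+\frac{d-\psi}{k},\qquad\upperdim(H)\geq\frac{d+\psi}{2}.\]
\end{theorem}

When $k_+=2$, these sets give equality in both of the last two bounds of Theorem \ref{minkowski}. By prescribing partial quotients one finds $\beta$ with $k_+=2$ and any given $k_-\in[2,\infty]$. So for $d\geq3$, the bound \eqref{PRbound} is attained by an ergodic rotation for every $\psi\in[d-1,d)$ and every $k_-$.

On the circle, by contrast, typical rotations do better than \eqref{PRbound}.

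\begin{theorem}\label{circle}
Let $d=1$ and let $\beta$ be irrational. For almost every $\A$, every closed set $A$ of measure $\beta$ with $\psi<1$ satisfies
\begin{equation}\label{circlebound}
\lowerdim(H)\leq1-\frac{m(1-\psi)}{1+\sum_{j=0}^{m-1}(1-\psi)^{-j}}\qquad\text{for all }m\geq1.
\end{equation}
If $\psi=0$, then $\lowerdim(H)=0$, and if in addition $k_-$ and $k_+$ are finite, then $\upperdim(H)=0$.
\end{theorem}

The case $m=1$ is \eqref{PRbound} with $k_-=2$, and $m=2$ is strictly better whenever $\psi<1/2$. Taking $m=\lfloor\psi^{-1/2}\rfloor$ gives $\lowerdim(H)\leq2\sqrt\psi$.

Two ideas are taken from \cite{PR}: enlarging the target to $A_\E$, and lowering the mean to $p/q$ so that the sums become discrete. The second moment estimate of \cite{PR}, which requires an average over $\A$, is replaced by a form of the maximal ergodic theorem. The main new step in Theorem \ref{main} is to follow a heavy orbit backwards.

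\section{Proof of Theorem \ref{main}}

Balls in $\T^d$ are connected, so
\begin{equation}\label{connected}
\text{if } x\notin(\partial A)_\E,\ \text{ then $\chi_A$ is constant on the open $\E$-ball about $x$.}
\end{equation}
In particular $A_\E\setminus A\subset(\partial A)_\E$.

Our first lemma is classical in substance. It is a relative of the ballot theorem for stationary sequences \cite{kallenberg}, and the same telescoping is used in \cite[\S2]{AGP} to bound persistence probabilities.

\begin{lemma}\label{ladder}
Let $T$ be ergodic, and let $f$ be bounded and measurable with $\int f\,d\mu\geq0$. Write $f_n=\sum_{j=0}^{n-1}f\circ T^j$. Then for $h>0$,
\[\mu\left\{x: f_n(x)\geq h\text{ for all }n\geq1\right\}\leq\frac1h\int f\,d\mu.\]
\end{lemma}

\begin{proof}
Let $u_N=\min_{0\leq n\leq N}f_n$ and $v_N=\min_{1\leq n\leq N}f_n$. Then $u_N=\min(0,v_N)$ and $v_N=f+u_{N-1}\circ T$, so
\[\max(0,v_N)=f+u_{N-1}\circ T-u_N.\]
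The left side is nonnegative, and is at least $h$ on the set $V$ in question. Integrating and averaging over $N=1,\dots,L$ gives
\[h\mu(V)\leq\int f\,d\mu-\frac1L\int u_L\,d\mu.\]
By the ergodic theorem $f_n/n\to\int f\,d\mu\geq0$ almost everywhere. Hence $u_L/L\to0$ almost everywhere and boundedly.
\end{proof}

Two kinds of heavy point are easy to control: those that are heavy by a fixed margin, and those at which the two-sided sequence of sums is minimal. Define
\begin{align*}
V(h)&=\{x: S_n(x)\geq h\text{ for all }n\geq1\},\\
M&=\{x\in H: S_{-n}(x)\geq0\text{ for all }n\geq1\}.
\end{align*}

\begin{lemma}\label{pieces}
For all $h,\E>0$,
\[\mu(V(h)_\E)\leq\frac1h\,\mu((\partial A)_\E)\qquad\text{and}\qquad\mu(M_\E)\leq\mu((\partial A)_\E).\]
\end{lemma}

\begin{proof}
If $\|x-y\|<\E$, then $T^jy\in A$ implies $T^jx\in A_\E$. So for $f=\chi_{A_\E}-\beta$ we have $f_n\geq h$ on $V(h)_\E$ for all $n\geq1$. Since $\int f\,d\mu=\mu(A_\E\setminus A)$, Lemma \ref{ladder} gives the first estimate.

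For the second, suppose that $x$ and $T^nx$ lie in $M_\E$, where $n\geq1$. Choose $y,z\in M$ within $\E$ of $x$ and $T^nx$ respectively. If none of $x,Tx,\dots,T^{n-1}x$ were in $(\partial A)_\E$, then \eqref{connected} would give both
\[S_n(x)=S_n(y)>0\qquad\text{and}\qquad S_n(x)=S_n(T^{-n}z)=-S_{-n}(z)\leq0,\]
which is absurd. Thus successive visits of an orbit to $M_\E$ are separated by visits to $(\partial A)_\E$, and for all $x$ and $N$,
\[\sum_{j=0}^{N-1}\chi_{M_\E}(T^jx)\leq1+\sum_{j=0}^{N-1}\chi_{(\partial A)_\E}(T^jx).\]
Integrate, divide by $N$, and let $N\to\infty$.
\end{proof}

Every other heavy point lies on the forward orbit of a point of the first kind. Indeed, let $x\in H\setminus M$, and let $n\geq1$ be least with $S_{-n}(x)<0$. Put $h=-S_{-n}(x)>0$. For $j\geq1$ we have $S_{j-n}(x)\geq0$, by the minimality of $n$ if $j\leq n$ and because $x\in H$ if $j>n$. Therefore
\[S_j(T^{-n}x)=S_{j-n}(x)+h\geq h,\]
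that is, $T^{-n}x\in V(h)$. We have shown that
\[H\subset M\cup\bigcup_{m,n\geq1}T^nV(1/m).\]
By Lemma \ref{pieces}, each set $E$ in this countable union satisfies
\[\mu(E_\E)\leq C_E\,\mu((\partial A)_\E)\qquad\text{for all }\E>0.\]
So its upper and lower Minkowski dimensions are at most those of $\partial A$, and the two inequalities of the theorem follow from countable stability. If $d=1$ and $\partial A$ is finite, then $\mu(E_\E)=O(\E)$, so each $E$ is finite.

For the converse, write $x=(x_1,x')$ with $x_1\in[0,1)$, and choose $\beta\in(0,1)$ with $\beta\equiv-\A_1\pmod 1$. The strip $A_0=\{x: 0\leq x_1<\beta\}$ satisfies the identity, going back to Hecke \cite{hecke},
\begin{equation}\label{coboundary}
\chi_{A_0}(x)-\beta=(Tx)_1-x_1.
\end{equation}
Let $F\subset\{\beta<x_1<1\}$ be a compact set whose Hausdorff and Minkowski dimensions equal $\psi$, and let $A=\overline{A_0}\cup F$. Then $\mu(A)=\beta$, and both Minkowski dimensions of $\partial A$ equal $\psi$. For $x\in F$ and $n\geq1$ we have $S_n(x)\geq1+(T^nx)_1-x_1>0$. So $F\subset H$, and $\dim_H(H)\geq\psi$. \qed

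\section{Proof of Theorem \ref{minkowski}}

Let $f=\chi_{A_\E}-p/q$. If $x$ is within $\E$ of $y\in H$, then $f_n(x)\geq S_n(y)>0$ for all $n\geq1$. Since $f_n(x)$ is a multiple of $1/q$, it is at least $1/q$. Lemma \ref{ladder} now gives \eqref{finite}. If $\beta=p/q$, this yields $\mu(H_\E)\leq q\mu((\partial A)_\E)$, which settles the rational case.

Now let $\beta$ be irrational. We may assume $\psi<d$. Fix $0<\delta<d-\psi$, so that $\mu(A_\E)-\beta\leq\E^\delta$ for small $\E$.

Let $1<\kappa<k_-$. For each of the infinitely many fractions with $0<\beta-p/q<q^{-\kappa}$, define $\E$ by $\E^\delta=q^{-\kappa}$. For large $q$, \eqref{finite} gives
\[\mu(H_\E)\leq2q^{1-\kappa}=2\E^{\delta(1-1/\kappa)}.\]
So $\lowerdim(H)\leq d-\delta(1-1/\kappa)$. Let $\delta\to d-\psi$ and $\kappa\to k_-$.

For the upper dimension we may assume $k_+<\infty$. Let $\kappa>k_+$, and let $p_i/q_i$ be the convergents of $\beta$. They satisfy $|q_i\beta-p_i|<1/q_{i+1}$, and lie below $\beta$ for even $i$ and above it for odd $i$ \cite{khinchin}. Hence $q_i\leq q_{i-1}^{\kappa-1}$ for all large even $i$. Given a small $\E$, put $\eta=\E^\delta$ and take the even $i$ with $q_{i-1}\leq\eta^{-1/\kappa}<q_{i+1}$. By \eqref{finite},
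\[\mu(H_\E)\leq q_i\eta+\frac1{q_{i+1}}\leq2\eta^{1/\kappa}.\]
So $\upperdim(H)\leq d-\delta/\kappa$. Let $\delta\to d-\psi$ and $\kappa\to k_+$. \qed

\section{Proof of Theorem \ref{sharp}}

We modify the strip $A_0$ so that, for each convergent denominator $q$ of $\beta$, the sums along certain orbits have about $q$ successive dips, each slightly shallower than the last. After the last dip the orbit gains an extra visit to $A$, and this makes the bottom of every dip strictly heavy. To keep $\partial A$ small, the times of the dips must be chosen so that the dips cluster in space.

Put $\delta=d-\psi$. Our hypothesis says that $0<\delta\leq\min\{1,(d-1)/2\}$; in particular $d\geq2$. Let $q_i$ be the convergent denominators of $\beta$, and set
\[\Lambda_i=\left\lceil e^{\sqrt{\log q_i}}\right\rceil,\qquad w_i=e^{-(\log q_i)^{2/3}},\qquad\ell_i=q_i^{-2/d}/\Lambda_i.\]
We consider only $i\geq i_0$, with $i_0$ large, and drop the index $i$ when it is fixed. Constants $c,C$ are independent of $i$ and $\E$. Both $\Lambda$ and $1/w$ are $q^{o(1)}$, and $w\Lambda^C\to0$ for every $C$. Since $q_i$ grows at least exponentially, $\sum_i(\log q_i)/\Lambda_i$ converges, as does $\sum_iw_i^\xi$ for each $\xi>0$.

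\subsection*{The choice of $\A'$}
We have $\|u\beta\|>1/(2q)$ for $0<u<q$ \cite{khinchin}. So among $nq$ consecutive integers $u$, at most $n(2q\lambda+1)$ have $u\beta$ in a given arc of length $\lambda$. We shall use this together with
\begin{equation}\label{count}
q(8q\ell+1)(4\ell)^{d-1}\leq C/\Lambda.
\end{equation}
Consider the following conditions, in which $r_n=(\Lambda n^2)^{-1/(d-1)}$.
\begin{enumerate}
\item[(a)] $\|u\A\|>2\ell$ for $0<u<q^2$.
\item[(b)] If $n\leq q$ is one of $1,\Lambda,\Lambda^2,\dots$, then no integer $0<u\leq nq$ satisfies both $\|u\beta\|\leq n/q$ and $\|u\A'\|\leq r_n$.
\end{enumerate}
If $\A'$ is uniformly distributed, so is $u\A'$. By \eqref{count}, condition (a) fails with probability at most $C/\Lambda$. For each $n$, condition (b) fails with probability at most $n(4n+1)(2r_n)^{d-1}\leq C/\Lambda$, and there are at most $1+\log q$ values of $n$. By the Borel--Cantelli lemma, almost every $\A'$ satisfies (a) and (b) for all large $i$. Fix such an $\A'$ for which $\A$ is ergodic, as it is almost surely.

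\subsection*{The times of the dips}
We claim that there are a set $Z=Z_i$ of integers in $[0,q^2)$ and a strictly increasing function $h:Z\to[0,w/2)$ such that $h(z)\equiv-z\beta\pmod1$, $q^{1-o(1)}\leq\#Z\leq q$, and
\begin{equation}\label{cluster}
\text{the $2\E$-neighborhood of $Z\A'$ in $\T^{d-1}$ has measure at most }\Lambda^C\E^{(d-1)/2}
\end{equation}
for all $0<\E\leq1$.

For $n=\Lambda^j\leq q$, consider the lattice in $\R^{d+1}$ formed by the points
\[\left(\frac u{nq},\ \frac{q(p-u\beta)}n,\ \frac{u\A'-p'}{r_n}\right),\qquad u,p\in\Z,\ p'\in\Z^{d-1}.\]
Its covolume is $\Lambda$, and by (b) it has no nonzero point in $(-1,1)^{d+1}$. By Minkowski's second theorem \cite{cassels}, the product of its successive minima in the sup-norm is at most $\Lambda$, so each of them is at most $\Lambda$. Hence every point of $\R^{d+1}$ is within $R=(d+1)\Lambda$ of the lattice. Applying this to $(2R,2R,0)$, we obtain an integer $u_j$ and a real number $h_j\equiv-u_j\beta\pmod1$ with
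\[R\Lambda^j\leq\frac{u_j}q\leq3R\Lambda^j,\qquad R\Lambda^j\leq qh_j\leq3R\Lambda^j,\qquad\|u_j\A'\|\leq R\Lambda^{-2j/(d-1)}.\]
Let $s$ be the largest integer with $R\Lambda^s\leq wq/2$. Let $Z$ consist of the sums $z=\sum_{j=0}^{s-1}a_ju_j$ with integer digits $0\leq a_j<\lfloor\Lambda/3\rfloor$, and put $h(z)=\sum a_jh_j$.

The digits below position $j$ contribute less than $R\Lambda^jq$ to $z$ and less than $R\Lambda^j/q$ to $h(z)$. So $z$ and $h(z)$ are both strictly ordered by the lexicographic order of the digits, and $z<q^2$ and $h(z)<w/2$. Also $(\Lambda/4)^s\leq\#Z\leq q$, where $\Lambda^s=q^{1-o(1)}$ and $s\leq\sqrt{\log q}$.

To prove \eqref{cluster}, let $j_0\geq0$ be least with $\Lambda^{j_0}\geq\E^{-(d-1)/2}$. The digits in positions $j\geq j_0$ move $z\A'$ by at most $2\Lambda R\E$, and the remaining digits can be chosen in at most $\Lambda\E^{-(d-1)/2}$ ways. This proves the claim.

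\subsection*{The set $A$}
Let $\gamma=\max\{\beta,1-\beta\}$ and
\[J_i=\Big(\gamma+\sum_{j>i}w_j,\ \gamma+\sum_{j\geq i}w_j\Big)\subset(\gamma,1).\]
These intervals are disjoint and move to the left as $i$ increases. Let $B_i$ be a closed cube of side $\ell_i$ whose projection to the first coordinate lies in the left half of $J_i$. For $z\in Z_i$, the cube $T^zB_i$ then also projects into $J_i$. By (a), the cubes making up
\[U_i=\bigcup_{0\leq u<q_i^2}T^uB_i\]
are disjoint. Write $z_i^*=\max Z_i$.

We fix the position of $B_i$ in the last $d-1$ coordinates by induction on $i$. Suppose it is chosen uniformly at random, and let $z\in Z_i$ and $l<i$. The cube $T^zB_i$ can meet $T^uB_l$ only if $u\beta$ lies in a certain arc of length $2\ell_l$, and then does so with probability at most $(2\ell_l)^{d-1}$. By \eqref{count}, it meets $U_l$ with probability at most $C/\Lambda_l$. For large $i_0$, these probabilities sum over $l$ to at most $1/2$. So we may place $B_i$ in such a way that
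\[Z_i'=\left\{z\in Z_i\setminus\{z_i^*\}: T^zB_i\cap U_l=\emptyset\text{ for all }i_0\leq l<i\right\}\]
has at least $(\#Z_i-1)/2$ elements. Put
\[D_i=\bigcup_{z\in Z_i'}T^zB_i,\qquad D=\bigcup_iD_i.\]

Next we need compact sets $F_i\subset B_i$ of Hausdorff dimension $\psi$ such that, for $0<\E\leq1$,
\begin{equation}\label{Fi}
\mu((F_i)_\E)\leq C\E^\delta,\qquad\mu((F_i)_\E\cap B_i)\geq c\min\{\ell_i^d,\E^\delta\}.
\end{equation}
Divide $B_i$ into equal subcubes of side $\sigma\in[\ell^{d/\delta}/2,\ell^{d/\delta}]$. In each, put a scaled copy of the $d$-fold product of the symmetric Cantor set in $[0,1]$ with contraction ratio $2^{-d/\psi}$. For $\E\leq\sigma$, both measures in \eqref{Fi} are comparable to $\ell^d(\E/\sigma)^\delta$, and hence to $\E^\delta$. For $\E>\sigma$, the set $(F_i)_\E$ contains $B_i$ and has measure at most $(\ell+2\E)^d\leq C\E^\delta$. So \eqref{Fi} holds.

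With $A_0$ as in \eqref{coboundary}, define
\[F=\bigcup_iT^{z_i^*}F_i,\qquad A_1=(A_0\setminus T^{-1}D)\cup D,\qquad A=\overline{A_1\cup F}.\]
Since $D\subset\{\gamma<x_1<1\}$, we have $D\cap A_0=\emptyset$ and $T^{-1}D\subset A_0$. Thus $\mu(A_1)=\beta$, and by \eqref{coboundary},
\[\chi_{A_1}-\beta=g\circ T-g,\qquad\text{where }g(x)=x_1-\chi_D(x).\]
Note that $g>-1$, and that $g$ is negative exactly on $D$. Also $F$ is disjoint from $A_0$ and from $D$, hence from $A_1$.

\subsection*{The boundary of $A$}
Both $\partial A$ and $A\setminus A_1$ are contained in
\[\Sigma=\partial A_0\cup\partial D\cup T^{-1}(\partial D)\cup\overline F.\]
Moreover $\partial D\cup\overline F$ is contained in the union of $\{x_1=\gamma\}$ and the sets $Y_i=\partial D_i\cup T^{z_i^*}F_i$.

Fix a small $\E$. The sets $Y_i$ with $w_i\leq\E$ lie in a slab of width at most $\E^{1-\xi}\sum_iw_i^\xi$, for any $\xi\in(0,1)$. There are $O((\log(1/\E))^{3/2})$ other indices. For these, if $\E\leq\ell$, then
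\[\mu((\partial D_i)_\E)\leq Cq\ell^{d-1}\E\leq C\E,\]
while if $\ell<\E<w$, then \eqref{cluster} gives
\[\mu((D_i)_\E)\leq3w\Lambda^C\E^{(d-1)/2}\leq C\E^\delta.\]
Together with \eqref{Fi} and $\delta\leq1$, this shows that $\mu(\Sigma_\E)\leq\E^{\delta-o(1)}$. Therefore $\upperdim(\partial A)\leq\psi$. Also $\mu(\Sigma)=0$, so $\mu(A)=\beta$.

\subsection*{The heavy points}
Since $\chi_A\geq\chi_{A_1}+\chi_F$, for $n\geq1$ we have
\begin{equation}\label{bonus}
S_n(x)\geq g(T^nx)-g(x)+\#\{0\leq j<n:T^jx\in F\}.
\end{equation}
We claim that $T^zF_i\subset H$ for every $z\in Z_i'$. Let $x\in T^zF_i$ and $m=z_i^*-z$, so that $g(x)<0$ and $T^mx\in F$. For $n>m$, the right side of \eqref{bonus} is at least $g(T^nx)-g(x)+1>0$.

For $1\leq n\leq m$, the point $T^nx$ lies in $U_i$, and hence in no $D_l$ with $l>i$. There remain three cases.
\begin{itemize}
\item If $T^nx\notin D$, then $g(T^nx)\geq0>g(x)$.
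\item If $T^nx\in D_l$ with $l<i$, then $g(T^nx)>g(x)$, because $J_l$ lies to the right of $J_i$.
\item If $T^nx\in D_i$, then $z+n\in Z_i'$, because the cubes of $U_i$ are disjoint. So $g(T^nx)-g(x)=h(z+n)-h(z)>0$.
\end{itemize}
In each case $S_n(x)>0$, which proves the claim.

It follows that $\dim_H(H)\geq\psi$, and then Theorem \ref{main} gives $\dim_H(H)=\upperdim(\partial A)=\psi$. The sets $T^zF_i$ lie in disjoint cubes, so by \eqref{Fi}, writing $\eta=\E^\delta$,
\begin{equation}\label{lower}
\mu(H_\E)\geq q_i^{1-o(1)}\min\{q_i^{-2},\eta\}
\end{equation}
as $i\to\infty$, uniformly in $\E\leq1$. Taking $\eta=q_i^{-2}$ gives $\upperdim(H)\geq d-\delta/2=(d+\psi)/2$.

If $k=\infty$, the bound for $\lowerdim(H)$ follows from $\dim_H(H)=\psi$. Otherwise let $\kappa>k$, so that $q_{i+1}\leq q_i^{\kappa-1}$ for all large $i$. Given a small $\E$, choose $i$ with $q_{i+1}^{-2}<\eta\leq q_i^{-2}$. If $q_i\geq\eta^{-1/\kappa}$, apply \eqref{lower} with index $i$. If not, then $q_{i+1}\leq\eta^{-(1-1/\kappa)}$, and we apply it with index $i+1$. Either way,
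\[\mu(H_\E)\geq\eta^{1-1/\kappa+o(1)}.\]
So $\lowerdim(H)\geq\psi+\delta/\kappa$, and we let $\kappa\to k$. \qed

\section{Proof of Theorem \ref{circle}}

We count the times at which the sums are nearly minimal. Let $d=1$, let $\A$ be irrational, and fix $h\in(0,1)$. Given $x$ and a finite interval $I$ of integers, call $t\in I$ \emph{low} in $I$ if
\[S_t(x)\leq h+\min_{s\in I}S_s(x).\]
For real $\tau\geq1$, let $K(\tau)$ be the largest number of low times, over all $x$ and all $I$ with at most $\tau$ elements. Since $S_t(x)\equiv-t\beta\pmod1$,
\begin{equation}\label{bohr}
\|(t-s)\beta\|\leq h\quad\text{whenever $s$ and $t$ are both low in $I$.}
\end{equation}

\begin{lemma}\label{lowtimes}
If $\E>0$, $\tau\geq1$ and $\eta=\mu(A_\E\setminus A)$, then
\[\mu(H_\E)\leq K(\tau)\left(\frac\eta h+\eta+\frac2\tau\right).\]
\end{lemma}

\begin{proof}
Let $f=\chi_{A_\E}-\beta$. Choose $x$ whose orbit visits each of $H_\E$, $A_\E$ and $A$ with frequency equal to its measure. If $T^tx\in H_\E$, then $f_s(x)>f_t(x)$ for all $s>t$. So along the visits $t\in[0,N)$ to $H_\E$, the values $f_t(x)$ increase, and they stay below $f_N(x)=\eta N+o(N)$.

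Put two such visits in the same group if they give the same values to
\[\lfloor f_t(x)/h\rfloor,\qquad\#\{0\leq j<t:T^jx\in A_\E\setminus A\},\qquad\big\lfloor t/\lfloor\tau\rfloor\big\rfloor.\]
All three quantities are nondecreasing along the visits, so there are at most $N(\eta/h+\eta+2/\tau)+o(N)$ groups.

Let $I$ be the interval from the first to the last member of a group; it has at most $\tau$ elements. On $I$ the difference $f_t(x)-S_t(x)$ is constant, and $f_t(x)$ is least at the first member. Thus every member of the group is low in $I$, and the group has at most $K(\tau)$ members. Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{step}
Let $\tau,\tau'\geq1$ and $0<\rho<1/2$. Suppose that no integer $1\leq t\leq\tau'$ satisfies both $\|t\beta\|\leq h$ and $\|t\A\|\leq2\rho$. Then
\[K(\tau')\leq K(\tau)\left(2+\frac{\mu((\partial A)_\rho)+2/\tau}{2\rho}\right).\]
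\end{lemma}

\begin{proof}
Let $W=\{y:S_j(y)\geq-h\text{ for all }|j|\leq\tau\}$. We first show that
\begin{equation}\label{W}
\mu(W_\rho)\leq K(\tau)\left(\mu((\partial A)_\rho)+2/\tau\right).
\end{equation}
Given $x$, divide $\{0,\dots,N-1\}$ into intervals by cutting after each multiple of $\lfloor\tau\rfloor$ and after each $j$ with $T^jx\in(\partial A)_\rho$. Let $I$ be one of these intervals, and suppose that $t\in I$ and that $T^tx$ is within $\rho$ of $y\in W$. For $s\in I$, the sum $S_s(x)-S_t(x)$ involves only points $T^jx$ with $j\in I$ and $j\neq\max I$. By \eqref{connected} it equals $S_{s-t}(y)\geq-h$. So $t$ is low in $I$, and $I$ contains at most $K(\tau)$ visits to $W_\rho$. Summing over the intervals, integrating in $x$, dividing by $N$ and letting $N\to\infty$ gives \eqref{W}.

Now take any $x$, and any $I$ with at most $\tau'$ elements. A time that is low in $I$ is low in every subinterval containing it. So at most $2K(\tau)$ low times lie among the first or the last $\lfloor\tau\rfloor$ elements of $I$. For every other low time $t$ we have $T^tx\in W$. By \eqref{bohr} and the hypothesis, these points $T^tx$ are more than $2\rho$ apart, so there are at most $\mu(W_\rho)/(2\rho)$ of them. Apply \eqref{W}.
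\end{proof}

We use these lemmas with $h=Q^{-\omega}/4$, where $\omega$ and a sequence of integers $Q$ are chosen so that
\begin{equation}\label{gap}
\|t\beta\|>2h\qquad\text{for }0<t<Q.
\end{equation}
There are two such choices.
\begin{enumerate}
\item[(i)] For any irrational $\beta$, take $\omega=1$, and let $Q$ run through the convergent denominators of $\beta$.
\item[(ii)] If $k=\max\{k_-,k_+\}$ is finite, take $\omega=k$, and let $Q$ run through the large powers of $2$.
\end{enumerate}
By \eqref{gap}, the integers $t$ with $\|t\beta\|\leq h$ are at least $Q$ apart. As $0$ is one of them, at most $N/Q$ lie in $[1,N]$.

Fix $m\geq1$ and rational numbers $\delta,\xi\in(0,1)$. Put $P=Q^{1-\xi}$ and
\[\tau_1=P,\qquad\rho_j=\tau_j^{-1/\delta},\qquad\tau_{j+1}=P/\rho_j.\]
Then $\tau_m=P^{s_m}$, where $s_m=\sum_{j=0}^{m-1}\delta^{-j}$. The hypothesis of Lemma \ref{step} with $(\tau',\rho)=(\tau_{j+1},\rho_j)$ fails on a set of $\A$ of measure at most $4\rho_j\tau_{j+1}/Q=4Q^{-\xi}$. This is summable along either sequence of $Q$. So for almost every $\A$, and for every choice of $m,\delta,\xi$, the hypothesis holds for all $j<m$ once $Q$ is large. The exceptional set depends only on $\beta$.

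Fix such an irrational $\A$, let $A$ be closed of measure $\beta$, and take $\delta<1-\psi$. For large $Q$ we have $\mu((\partial A)_{\rho_j})\leq\rho_j^\delta=1/\tau_j$. Since $\rho_j\tau_j\leq1$, Lemma \ref{step} gives $K(\tau_{j+1})\leq4K(\tau_j)/(\rho_j\tau_j)$, that is,
\[\frac{K(\tau_{j+1})}{\tau_{j+1}}\leq\frac4P\cdot\frac{K(\tau_j)}{\tau_j}.\]
By \eqref{bohr} and \eqref{gap}, $K(\tau_1)=1$. Hence $K(\tau_m)/\tau_m\leq4^{m-1}P^{-m}$.

Define $\E$ by $\E^\delta=h/\tau_m$. For large $Q$ we have $\mu(A_\E\setminus A)\leq h/\tau_m$, so Lemma \ref{lowtimes} yields $\mu(H_\E)\leq(4/P)^m$. Therefore, along this sequence of scales,
\begin{equation}\label{exponent}
\liminf_{Q\to\infty}\frac{\log\mu(H_\E)}{\log\E}\geq\frac{\delta m(1-\xi)}{\omega+(1-\xi)s_m}.
\end{equation}

With choice (i), letting $\xi\to0$ and $\delta\to1-\psi$ gives \eqref{circlebound}. For $\psi=0$ the right side of \eqref{circlebound} is $1/(m+1)$, so $\lowerdim(H)=0$. With choice (ii) the scales $\E$ form a geometric progression, so by monotonicity the bound \eqref{exponent} holds as $\E\to0$ without restriction. For $\psi=0$ this gives $\upperdim(H)\leq k/(k+m)$ for every $m$, so $\upperdim(H)=0$. \qed

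\section{Concluding Remarks}

If $A\subset\T$ is a union of $L$ intervals and has rational measure $p/q$, then \eqref{finite} reads $\mu(H_\E)\leq2qL\E$. So $H$ has at most $qL$ points, for every irrational $\A$. Ralston's result on $[0,1/2]$ shows that, for rational $\beta$, the strict inequality in the definition of $H$ is essential both here and in Theorem \ref{main}.

As in \cite{PR}, the upper bounds are not special to the torus. Let $T$ be an invertible isometry of a compact metric space $X$, ergodic for a probability measure $\mu$ that gives balls of small radius $\E$ measure comparable to $\E^d$. Replace $(\partial A)_\E$ by $A_\E\cap(X\setminus A)_\E$, and use the measure of this set to define the two dimensions of $\partial A$. Then \eqref{connected} holds without any connectedness, and the inequalities of Theorems \ref{main} and \ref{minkowski} follow with the same proofs. This covers ergodic translations of the $p$-adic integers.

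For Hausdorff and packing dimension, Theorem \ref{main} gives the optimal bound in terms of $\psi$ for every $d$ and every ergodic rotation. For Minkowski dimension some cases remain. Theorem \ref{sharp} does not cover $d=1$, or $d=2$ with $\psi<3/2$. It matches the bound for $\lowerdim(H)$ only when $k_-\geq k_+$, and that for $\upperdim(H)$ only when $k_+=2$.

Finally, the targets in Theorem \ref{sharp} depend on the rotation. By Fubini's theorem, that construction gives for almost every $\A\in\T^d$, $d\geq3$, a target with $\lowerdim(H)=(d+\psi)/2$. So \eqref{PRbound} cannot be improved by discarding a null set of rotations chosen independently of $A$. It remains possible that for each fixed $A$ one has $\lowerdim(H)\leq\psi$ for almost every $\A$. Theorem \ref{circle} proves this for $d=1$ and $\psi=0$, and Theorem \ref{minkowski} covers rational $\beta$ and $k_-=\infty$. We have not been able to decide it in general.

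\end{document}
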